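# Untruncated Phase Space Theory of Bose-Einstein Condensates with Time-Dependent Modes

Claude

*Autonomous unpublished manuscript*

## Abstract

Hybrid phase space theory gives a few time-dependent condensate modes a Wigner description and the remaining modes a positive P description. Its Ito equations have so far been obtained by dropping derivatives above second order, assuming that boundary terms vanish, and prescribing the modes in advance. A theory needing none of these steps is presented. The third and fourth order derivatives are reproduced exactly by Poisson jumps in the doubled phase space, with positive probabilities, no weights and any chosen rate. The modes may be determined by the trajectory itself.

Trajectories are discarded when they leave a fixed ball. For $N$ bosons and a time $T$ in mean field units, the total systematic error in normalised correlation functions is proved to be at most $C\exp(-cNe^{-CT})$ when the jump rate is $N$. At unit jump rate the same bound holds with $N^{2/3}$ in place of $N$. The constants do not depend on the number of non-condensate modes, and the condensate may start in an arbitrary fragmented state.

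The truncated equations are shown to have an error of order $N^{-2}$, which is attained. Examples show that the form of the exponential bound is optimal for this estimator, and that without discarding the stochastic averages need not exist. A special case is an exponential bound on the boundary terms of the ordinary positive P method.

## 1 Introduction

In interferometry with a Bose-Einstein condensate (BEC), most atoms occupy one or two modes whose shapes follow the trap. Collisions transfer a few atoms into a very large number of other modes. Phase space methods replace this many-body problem by stochastic equations [2]. The Wigner representation suits the highly occupied modes, the positive P representation [3] suits the nearly empty ones, and the *hybrid approach* uses both [4]. Dalton [1] developed this approach for *time-dependent modes*. He found that the motion of the modes adds diffusion terms to the Fokker-Planck equation and classical terms to the Ito equations.

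That result has three limitations. Derivatives above second order are dropped on the strength of a scaling argument. Boundary terms are assumed to vanish. The mode functions must be calculated beforehand. Because of the first two, no bound is obtained on the difference between the stochastic and quantum averages.

Higher derivatives have a long history. Pawula's theorem [5] excludes a positive Markov evolution generated by a differential operator of finite order above two. Plimak et al. [6] avoided this obstruction by doubling the phase space (see also [7]). Their third order noise scales as the cube root of the time step, so the resulting difference equations have no limiting process. Bonaccorsi and Mazzucchi [8] obtained high order heat equations from limits of averages over complex random walks. Polkovnikov [9] generates corrections order by order from jumps with signed weights. A later assessment found no scalable implementation of the third order terms [10], and recent work has concentrated on conditions under which they vanish [11].

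Boundary terms can make positive P simulations wrong. Gilchrist, Gardiner and Drummond [12] identified warning signs and found the method reliable at weak nonlinearity. Schack and Schenzle [13] found unphysical behaviour with the canonical initial distribution. The criteria in a 2026 review are still diagnostic ones [14]. Weighted methods can avoid the problem [15, 16]. In particular, the scheme of Carusotto, Castin and Dalibard [15] is unbiased at all times, with a variance bound that grows exponentially. These methods change the equations, and do not establish the accuracy of unweighted positive P or hybrid trajectories.

Rigorous error bounds do exist for deterministic approximations. Mean field expansions reach any fixed order in $1/N$ [17], and the classical Wigner method can be corrected to higher order [18]. Expansions about a single classical solution can be Borel summed [19] or, for Schrödinger wave packets, truncated with exponentially small error [20]. Exponential tail bounds are known for the number of excitations [21] and for operator growth [22]. To our knowledge, no error bound beyond all orders in $1/N$ has been proved for unweighted Wigner, positive P or hybrid equations for an interacting multimode Bose gas.

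The present paper constructs untruncated equations and proves such a bound. There are two new ingredients. The first is a jump distribution whose effect on analytic functions is *exactly* one prescribed higher derivative, with no limit to be taken. The second is an estimate of the boundary term on an *expanding* tube around a mean field trajectory. On such a tube the smallness of the escape probability outweighs the exponential growth of the positive P kernel. Several tools are borrowed. The use of the doubled space for higher order noise is due to [6], and comparison through a backward evolved observable is used for complex Langevin equations in [23]. Variable operator orderings go back to [24, 25], and optimal truncation of a series is used as in [20].

The stochastic equations are derived in Section 2 and their error is bounded in Section 3. Section 4 gives the conclusions and limitations, and Section 5 lists the key results. The longer steps of the proofs are in Appendices A to D, and the examples are in Appendix E.

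## 2 Theory - Untruncated Stochastic Equations

### 2.1 Hamiltonian and Quantum Correlation Functions

Expand the field operator in a fixed orthonormal basis of $n$ functions, where $n$ is finite but arbitrary. Single particle states are then columns in $\mathbb C^n$. Let $\hat a$ be the column of annihilation operators and $\hat N=\hat a^\dagger\hat a$. With $\hbar=1$, take

$$\hat H=\hat a^\dagger h\hat a+\frac12\sum_j g_j:(\hat a^\dagger M_j\hat a)^2:\tag{1}$$

where the sum is finite, the $g_j$ are real, and $h(t)$, $M_j(t)$ are continuous Hermitian matrices. Every number conserving two-body interaction has this form. To see this, expand it in products of Hermitian matrices and diagonalise the real symmetric matrix of coefficients.

Let $N\ge1$ be the scale of the boson number. *Mean field units* of time are chosen so that

$$\sum_j|g_j|M_j^2\le\frac1N.\tag{2}$$

For a pair potential $\sum_kv_k\cos k\cdot(x-y)$, the $M_j$ represent $\cos k\cdot x$ and $\sin k\cdot x$. The unit is then $\hbar/(N\sum_k|v_k|)$, whatever the value of $n$. For an on-site interaction $U$, the $M_j$ are site projectors and the unit is $\hbar/(N|U|)$.

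By (2) and the Cauchy-Schwarz inequality, rows $b,b'$ and columns $a,a'$ satisfy

$$\sum_j|g_j|\,|bM_ja|\,|b'M_ja'|\le|a||a'||b||b'|/N.\tag{3}$$

The observable $\hat O$ is $N^{-q/2}$ times a normally ordered product of $q$ operators $\hat a^\dagger f_i$ or $f_i^\dagger\hat a$, with $|f_i|=1$. Its mean is a *quantum correlation function* integrated against normalised functions. Both $\hat O$ and its adjoint obey

$$\|\hat O\psi\|\le N^{-q/2}\|(\hat N+q)^{q/2}\psi\|.\tag{4}$$

A phase space point is $z=(\alpha,\beta)\in\mathbb C^{2n}$, with $\alpha$ a column and $\beta$ a row, written $\alpha^+$ in [1]. The *classical points* are $\Gamma(\gamma)=(\gamma,\gamma^\dagger)$. Replacing $\hat a,\hat a^\dagger$ by $\alpha,\beta$ defines polynomials $O(z)$ and $H(\beta,\alpha)$.

We treat $\partial_\alpha$ as a row and $\partial_\beta$ as a column, and write $\partial_v$ for the analytic derivative along $v\in\mathbb C^{2n}$. In products of derivatives, the coefficients and direction vectors are not differentiated.

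### 2.2 Time Dependent Modes and Operator Ordering

Let $\phi_1(t),\dots,\phi_m(t)$ be orthonormal *condensate modes*, with $m\ge1$, and put $\Pi=\sum_k\phi_k\phi_k^\dagger$. They are given at $t=0$. Afterwards they may be *random*, provided they are non-anticipating, absolutely continuous and satisfy

$$\|\dot\Pi+i[h,\Pi]\|\le K.\tag{5}$$

Only their motion relative to the single particle evolution is restricted. By (3), a mode obeying the Gross-Pitaevskii equation satisfies (5).

For a fixed $s\in[0,1]$ define

$$S=s\Pi,\qquad S'=1-S,\qquad\Delta_S=\partial_\alpha S\,\partial_\beta,\qquad O_S=e^{-\Delta_S}O.\tag{6}$$

The polynomial $O_S$ represents $\hat O$ in the ordering $S$. The hybrid approach is $s=1/2$. The two *combined approaches* of [1] are $s=0$ (positive P) and $s=1/2$, $m=n$ (Wigner).

### 2.3 Initial States and Distribution Functions

Two types of initial state are treated. In each, $\mu$ is a probability measure, and the Gaussian vectors are centred and circular.

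**Type I.** The state is a mixture of coherent states, $\hat\rho=\int d\mu(\gamma)|\gamma\rangle\langle\gamma|$, with $|\gamma|^2\le N$. Draw $\gamma$ from $\mu$ and an independent Gaussian $\eta$ of covariance $s\Pi(0)$. Set $z_0=\Gamma(\gamma+\eta)$.

**Type II.** The state is

$$\hat\rho=\int d\mu(\zeta)\,\hat\rho_\zeta\otimes|\zeta\rangle\langle\zeta|,\qquad|\zeta|^2\le N,\qquad\mathrm{Tr}(\hat\rho_\zeta2^{\hat N})\le e^N.\tag{7}$$

Here $|\zeta\rangle$ is a coherent state of the non-condensate modes, and $\hat\rho_\zeta$ is an otherwise arbitrary state of the condensate modes. Every condensate state with at most $N$ bosons is allowed, including the fragmented two-mode states of [1].

Draw $\zeta$ from $\mu$. In the range of $\Pi(0)$, draw $x$ with density $\pi^{-m}\langle x|\hat\rho_\zeta|x\rangle$, and an independent Gaussian $y$ of covariance $(1-s)\Pi(0)$. Set

$$z_0=\Gamma(x+\zeta)+(y,-y^\dagger).\tag{8}$$

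For $s=0$ the condensate modes then have the canonical distribution of [3].

### 2.4 Generalised Fokker-Planck Equation

We use the adjoint form of the Fokker-Planck equation, which requires no integration by parts. The kernel

$$\hat\Lambda(z)=\frac{|\alpha\rangle\langle\beta^\dagger|}{\langle\beta^\dagger|\alpha\rangle}$$

is analytic in $z$. Left multiplication by $\hat a_k,\hat a_k^\dagger$ acts on it as $\alpha_k$, $\beta_k+\partial_{\alpha_k}$. Right multiplication acts as $\alpha_k+\partial_{\beta_k}$, $\beta_k$. Hence

$$-i[\hat H,\hat\Lambda]=L_0\hat\Lambda,\qquad L_0=-i\{H(\beta+\partial_\alpha,\alpha)-H(\beta,\alpha+\partial_\beta)\}.\tag{9}$$

The $S$-ordered mean of a polynomial $f$ is the normally ordered mean of $e^{\Delta_S}f$. For prescribed modes, its time derivative is therefore the $S$-ordered mean of $\mathcal Lf$, where

$$\mathcal L=L_S+\Delta_{\dot S},\qquad L_S=e^{-\Delta_S}L_0e^{\Delta_S}.\tag{10}$$

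We use the same operator for random modes. Section 3 justifies it in both cases.

The conjugation is carried out in Appendix A, and gives

$$\mathcal L=\partial_A+\partial_\alpha G\,\partial_\beta+\frac12\sum_{j,\pm}(\mp ig_j)\,(\partial_{b_{j\pm}}-Q_{j\pm})^2,\tag{11}$$

with

$$\begin{aligned}
F&=h+\sum_jg_j\{(\beta M_j\alpha-\mathrm{tr}\,SM_j)M_j-M_jSM_j\},\\
A&=(-iF\alpha,\;i\beta F),\qquad G=\dot S+i[F,S],\\
b_{j+}&=(S'M_j\alpha,\,-\beta M_jS),\qquad Q_{j+}=\partial_\alpha S'M_jS\,\partial_\beta,\\
b_{j-}&=(-SM_j\alpha,\;\beta M_jS'),\qquad Q_{j-}=\partial_\alpha SM_jS'\,\partial_\beta.
\end{aligned}\tag{12}$$

Here $A$ is the *drift vector*. The second order part of (11), written $\frac12\sum D_{ab}\partial_a\partial_b$, defines the symmetric *diffusion matrix* $D$. The part omitted in [1] is

$$\mathcal R=\sum_{j,\pm}(\mp ig_j)\left(-\partial_{b_{j\pm}}Q_{j\pm}+\tfrac12Q_{j\pm}^2\right).\tag{13}$$

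Its fourth order terms cancel when $\Pi=1$, but not in a general hybrid representation.

### 2.5 Langevin (Ito) Stochastic Equations

#### 2.5.1 Gaussian Noise

A noise matrix with $BB^T=D$ can be written explicitly. Its first columns are $\sqrt{\mp ig_j}\,b_{j\pm}$. Since $G=G\Pi+\Pi G$,

$$\partial_\alpha G\partial_\beta=\sum_{k=1}^m\{(\partial_\alpha G\phi_k)(\phi_k^\dagger\partial_\beta)+(\partial_\alpha\phi_k)(\phi_k^\dagger G\partial_\beta)\}.$$

Each product $\partial_v\partial_{v'}$ in this sum supplies two further columns, $(v+v')/\sqrt2$ and $i(v-v')/\sqrt2$. These are omitted if $G\equiv0$.

Any other measurable factor of $D$ may be used if its Hilbert-Schmidt norm $\|B\|_2$ is no larger. This includes the Takagi factor of [1], which has the least such norm.

#### 2.5.2 Jump Noise

Let the angles $\theta_1,\dots,\theta_d$ have the non-negative density

$$(2\pi)^{-d}\{1+\cos(\theta_1+\dots+\theta_d)\}.\tag{14}$$

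For non-negative integers $k_i$, the mean of $\exp(i\sum k_i\theta_i)$ is $1$ if all $k_i=0$. It is $1/2$ if all $k_i=1$, and zero otherwise.

Now put $Z=r\sum_ie^{i\theta_i}v_i$, and expand an entire function $f(z+Z)$ in powers of the $e^{i\theta_i}$. Only two terms survive the average, so

$$\mathbb E f(z+Z)-f(z)=\tfrac12r^d\,\partial_{v_1}\cdots\partial_{v_d}f(z).\tag{15}$$

This holds for every $r$, with no remainder. It also gives $\mathbb EZ=0$ for $d\ge2$.

On inserting $S=s\sum_k\phi_k\phi_k^\dagger$, each $Q_{j\pm}$ becomes a sum of $m$ products of two directional derivatives. In the $k$th product the directions have lengths at most $|M_j\phi_k|$ and $1$. Normalising the directions and absorbing phases into them, we can therefore write

$$\mathcal R=\sum_{d=3,4}\sum_l\epsilon_{dl}\,\partial_{v_{dl1}}\cdots\partial_{v_{dld}},\qquad\epsilon_{dl}\ge0,\quad|v_{dli}|=1.\tag{16}$$

Put $\Sigma_d=\sum_l\epsilon_{dl}$, and choose any rate $\nu>0$. For each of $d=3,4$, run an independent Poisson clock of rate $\nu$. When clock $d$ rings, choose $l$ with probability $\epsilon_{dl}/\Sigma_d$, draw angles from (14), and add to $z$ the vector

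$$Z=\left(\frac{2\Sigma_d}{\nu}\right)^{1/d}\sum_{i=1}^de^{i\theta_i}v_{dli}.\tag{17}$$

All coefficients are evaluated just before the jump, and $Z=0$ if $\Sigma_d=0$.

#### 2.5.3 Stochastic Equation Result

Let $W$ be a vector of independent real Wiener processes, and let $\mathcal Z_t$ be the sum of the jumps up to time $t$. The *untruncated Ito equation* is

$$dz=A\,dt+B\,dW+d\mathcal Z.\tag{18}$$

By Ito's formula and (15), **the generator of (18) acts on entire functions exactly as $\mathcal L$, for every $\nu>0$.** Pawula's theorem does not apply, because on non-analytic functions the generator is an integral operator. Omitting $d\mathcal Z$ gives the *truncated equation*.

Trajectories are followed up to the time

$$\sigma=\inf\{t:|z_t|\ge10\sqrt N\},$$

and (5) is only required up to this time. The estimator for $\langle\hat O\rangle$ at time $T$ is

$$Y=\begin{cases}O_{S(T)}(z_T),&\sigma>T,\\0,&\sigma\le T.\end{cases}\tag{19}$$

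### 2.6 Properties of Noise

From now on $C$ and $c$ denote positive constants depending only on $m$, $q$ and $K$. For $|z|\le10\sqrt N$, Eqs. (2), (3) and (5) give

$$\|F-h\|\le C,\qquad\|G\|\le C,\qquad\sum_j|g_j||b_{j\pm}|^2\le|z|^2/N.$$

Also $\sum_j|g_j||M_j\phi_k|^2\le1/N$. The Cauchy-Schwarz inequality then yields

$$\|B\|_2\le C,\qquad\Sigma_3\le2m|z|/N,\qquad\Sigma_4\le m^2/N.\tag{20}$$

For $1\le\nu\le N$ we have $(\nu N)^{-1/4}\le(\nu\sqrt N)^{-1/3}$. Both kinds of jump therefore satisfy

$$|Z|\le Cr_\nu,\qquad r_\nu=(\nu\sqrt N)^{-1/3}\le1,\qquad\nu r_\nu^2\le1.\tag{21}$$

None of these bounds involves $n$.

### 2.7 Separate Modes, Fields and Determination of Mode Functions

To compare with [1], complete the $\phi_k$ to a moving basis with coupling coefficients $C_{kl}=\dot\phi_k^\dagger\phi_l$. The mode variables $\alpha_k=\phi_k^\dagger\alpha$ and the condensate field $\psi_C=\Pi\alpha$ obey

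$$d\alpha_k=\phi_k^\dagger d\alpha+\sum_lC_{kl}\alpha_l\,dt,\qquad d\psi_C=\Pi\,d\alpha+\dot\Pi\alpha\,dt.\tag{22}$$

The last terms are Dalton's extra classical terms. For $s=1/2$ and $k\le m<l$ we have $\phi_k^\dagger\dot S\phi_l=C_{kl}/2$, which is his extra diffusion term. The truncated equation is thus the equation of [1] written in a fixed basis.

The modes can now be computed along each trajectory, for example from

$$i\dot\phi_k=\tfrac12(F+F^\dagger)\phi_k.\tag{23}$$

This preserves orthonormality and satisfies (5) with $K$ depending only on $m$. It gives $G=\frac i2[F-F^\dagger,S]$, which vanishes at classical points.

With the explicit $B$, and with (23) or prescribed continuously differentiable modes, the equations between jumps have locally Lipschitz coefficients. There are finitely many jumps, so a unique solution exists up to $\sigma$. The estimates below hold for any solution satisfying (5).

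## 3 Theory - Boundary Terms and Error Bounds

### 3.1 Notation

The quantity to be bounded is

$$\mathrm{Err}=\left|\mathbb EY-\mathrm{Tr}(\hat\rho(T)\hat O)\right|.$$

For $1\le\nu\le N$ put

$$N_\nu=(N^2\nu)^{1/3},\qquad\lambda=2N_\nu/N.\tag{24}$$

When there are no jumps, either because $s=0$ or because of truncation, put $N_\nu=N$ and $\lambda=2$.

We first pass to the interaction picture of $h$. This is a unitary change of the single particle basis. It preserves (2), the form of (18) and the class of observables. We may therefore assume $h=0$ and $\|\dot\Pi\|\le K$.

A quantity is called *negligible* if it is bounded by $C\exp(-cN_\nu e^{-CT})$. Both $|Y|$ and, by (4), the quantum mean are at most $C$. We may therefore assume

$$N_\nu e^{-C_0T}\ge C_0,\tag{25}$$

where $C_0$ is as large as we wish compared with the constants in the proof. If (25) fails, the final bounds hold trivially once their constants are enlarged.

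Under (25), $T\le\log N$, and $N_\nu e^{-CT}\ge N^{1/3}$ whenever $2C\le C_0$. A negligible quantity thus remains negligible when multiplied by a fixed power of $N$ or $T$.

### 3.2 Confinement of Trajectories

Let $A_0$ be the drift for $s=0$. Take a reference solution of $\dot z^*=A_0(z^*)$ with $|z^*_t|\le13\sqrt N$, and put $w=z-z^*$. Surround this solution by a tube of radius

$$\ell(t)=\ell(0)e^{\omega t},\qquad1\le\ell(0),\quad\ell(T)\le\sqrt N.$$

Start the process at a time $t_0\in[0,T]$ with $|w_{t_0}|\le\ell(0)/2$. Let $\tau$ be the first time at which $|w_t|\ge\ell(t)$. Appendix B shows that, for a constant $\omega$ depending only on $m$ and $K$,

$$\mathbb E\left[e^{\lambda|w_\tau|^2/2};\ \tau\le\min(T,\sigma)\right]\le e^{-\lambda\ell(0)^2/4}.\tag{26}$$

In this section the reference is always classical, $z^*_t=\Gamma(\gamma_t)$. Then $\gamma_t$ solves the mean field equation, which conserves $|\gamma_t|$. We take $|\gamma_t|\le5\sqrt N$. The tube then lies inside the ball $|z|<10\sqrt N$, so $\sigma$ cannot precede $\tau$ on $[t_0,T]$.

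Let $\mathcal T(a)$ be the set of points within distance $a$ of some $\Gamma(\gamma)$ with $|\gamma|\le5\sqrt N$.

### 3.3 Positive P Boundary Term

Let $\hat U$ be the exact propagator, and define

$$u(t,z)=\mathrm{Tr}\{\hat O\,\hat U(T,t)\hat\Lambda(z)\hat U(T,t)^\dagger\}.$$

The Hamiltonian conserves $\hat N$ and is bounded by a multiple of $(\hat N+1)^2$. Coherent states have finite moments of $\hat N$, locally uniformly in their amplitudes. Hence $u$ is entire in $z$ and continuously differentiable in $t$. By (9),

$$\partial_tu+L_0u=0,\qquad u(T,z)=O(z).\tag{27}$$

We have $|\langle\beta^\dagger|\alpha\rangle|=e^{-|\alpha-\beta^\dagger|^2/2}$. Also $|\alpha-\beta^\dagger|^2\le2|w|^2$, where $w$ is measured from any classical point. Together with (4), this gives

$$|u(t,z)|\le Ce^{|w|^2}\qquad(|z|\le10\sqrt N).\tag{28}$$

Apply Ito's formula to $u$ along the positive P process, stopped at $\tau$. The stopped process is bounded, so (27) gives the exact identity

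$$u(t_0,z_{t_0})=\mathbb E[u(T,z_T);\tau>T]+\mathbb E[u(\tau,z_\tau);\tau\le T].$$

The last term is the boundary term. The growth in (28) is precisely what (26) controls when $\lambda=2$. Therefore

$$\left|u(t_0,z_{t_0})-\mathbb E[u(T,z_T);\tau>T]\right|\le Ce^{-\ell(0)^2/2}.\tag{29}$$

The same proof applies if $\hat O$ is replaced by any bounded operator, with $C$ replaced by its norm.

Now choose $\ell(T)=\sqrt N$, and note that $|O|\le C$ in the tube. Then (29) gives

$$|u(t,z)|\le C\quad\text{on }[0,T]\times\mathcal T(8R),\qquad R=\tfrac1{16}\sqrt N\,e^{-\omega T}.\tag{30}$$

This property of the exact quantum evolution is the basis for treating the hybrid case.

### 3.4 Change of Ordering

The natural hybrid counterpart of $u$ is $e^{-\Delta_S}u$, but this series need not converge. We use instead

$$\tilde u=\mathcal E_Ju,\qquad\mathcal E_J=\sum_{k=0}^J\frac{(-\Delta_S)^k}{k!},\qquad J=\left\lfloor\frac{R^2}{8em}\right\rfloor.\tag{31}$$

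Suppose an entire function satisfies $|f|\le M$ within distance $R$ of $z$. Cauchy's estimate bounds a product of $k$ derivatives along unit vectors by $M(k/R)^k$. Since $\Delta_S$ is a sum of $m$ products of two derivatives,

$$\frac{|\Delta_S^kf(z)|}{k!}\le M\left(\frac{4emk}{R^2}\right)^k\le2^{-k}M\qquad(k\le J).\tag{32}$$

Hence $|\tilde u|\le C$ on $\mathcal T(7R)$. By (25) we have $J\ge q+3$, so $\tilde u(T,\cdot)=O_{S(T)}$.

The coefficients of $L_0$ have degree at most three. Each commutation with $\Delta_\Pi$ lowers this degree. Let $L^{(i)}$ be $1/i!$ times the $i$-fold commutator of $-\Delta_\Pi$ with $L_0$. The binomial formula for commutators gives

$$L_S=\sum_{i=0}^3s^iL^{(i)},\qquad\mathcal E_JL_0=\sum_{i=0}^3s^iL^{(i)}\mathcal E_{J-i}.$$

Also $\partial_t\mathcal E_J=-\Delta_{\dot S}\mathcal E_{J-1}$. Using (27), we obtain

$$(\partial_t+\mathcal L)\tilde u=\Delta_{\dot S}(\mathcal E_J-\mathcal E_{J-1})u+\sum_{i=1}^3s^iL^{(i)}(\mathcal E_J-\mathcal E_{J-i})u.\tag{33}$$

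By (32), each function $(\mathcal E_J-\mathcal E_{J-i})u$ is at most $C2^{-J}$ on $\mathcal T(7R)$.

By Section 2.6, the operators $\Delta_{\dot S}$ and $L_{s\Pi}$ are sums of products of at most four derivatives along unit vectors. The moduli of the coefficients sum to at most $C\sqrt N$, for every $s\in[0,1]$. Interpolation at four values of $s$ gives the same property for each $L^{(i)}$. Cauchy's estimate on unit balls now yields

$$|(\partial_t+\mathcal L)\tilde u|\le C\sqrt N\,2^{-J}\quad\text{on }\mathcal T(R),\tag{34}$$

which is negligible. In the same way, (20) and Cauchy's estimate on balls of radius $R$ give

$$|\mathcal R\tilde u|\le C(\Sigma_3R^{-3}+\Sigma_4R^{-4})\le CN^{-2}e^{4\omega T}\quad\text{on }\mathcal T(R).\tag{35}$$

These bounds hold separately for each path of the modes.

### 3.5 Stochastic Average

For the process (18), take $\ell(T)=R$ and put $R_0=\ell(0)/2=Re^{-\omega T}/2$. The reference solution and a set $\Omega$ of good initial data are chosen as follows.

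- For type I, start the reference at $\Gamma(\gamma)$, and let $\Omega$ be the event $|w_0|\le R_0$.
- For type II, start it at $\Gamma(x+\zeta)$, and let $\Omega$ be the event that $|w_0|\le R_0$ and $|x|\le4\sqrt N$.

Appendices C and D prove that the complement of $\Omega$ has negligible probability, and that

$$\mathbb E[\tilde u(0,z_0);\Omega]=\mathrm{Tr}(\hat\rho(T)\hat O)+\text{negligible}.\tag{36}$$

The function $\tilde u$ is entire in $z$ and polynomial in the absolutely continuous matrix $S(t)$. Ito's formula therefore applies to it for random as well as prescribed modes. With $t'=\min(\tau,T)$, it gives

$$\mathbb E[\tilde u(t',z_{t'})-\tilde u(0,z_0);\Omega]=\mathbb E\left[\int_0^{t'}(\partial_t+\mathcal L)\tilde u\,dt;\ \Omega\right].\tag{37}$$

The right side is negligible by (34).

If $\Omega$ holds and $\tau>T$, then $\tilde u(t',z_{t'})=Y$. If $\Omega$ holds and $\tau\le T$, then (21) and (25) place $z_\tau$ in $\mathcal T(2R)$, where $|\tilde u|\le C$. This second event has negligible probability by (26). Since $|Y|\le C$ always, (36) and (37) show that Err is negligible.

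For the truncated equation, $\mathcal L$ is replaced by $\mathcal L-\mathcal R$ in (37). By (35) this adds at most $CTN^{-2}e^{4\omega T}$. The negligible terms then have $N_\nu=N$, and are at most $Ce^{CT}/N^2$ because $e^{-x}\le2/x^2$.

### 3.6 Error Bound Result

We have proved the following.

> **Theorem.** Assume (1), (2) and (5), and take an initial state of type I or II. There are constants $C,c>0$, depending only on $m$, $q$ and $K$, such that for all $n\ge m$, $N\ge1$, $T\ge0$, $s\in[0,1]$ and $1\le\nu\le N$, the estimator (19) for the untruncated equation satisfies $|Y|\le C$ and
> $$\mathrm{Err}\le C\exp\left\{-c\,(N^2\nu)^{1/3}e^{-CT}\right\}.\tag{38}$$
> For the truncated equation,
> $$\mathrm{Err}\le Ce^{CT}/N^2.\tag{39}$$

Three examples in Appendix E show how far these statements can be improved.

1. For one Wigner mode, the truncated equation has $\mathrm{Err}=N^{-2}|T^2/4-iT^3/12|+O(N^{-3})$. The power of $N$ in (39) is therefore exact.
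2. For a two-mode model with $\nu=N$, the untruncated equation has $\mathrm{Err}\ge c\exp(-CNe^{-2T})$ when $1\le T\le c\log N$. For the estimator (19), the dependence of (38) on both $N$ and $T$ is therefore optimal at this rate, apart from constants.
3. For one positive P mode with no discarding, $\mathbb E|\alpha_T|=\infty$ for every $T>0$. The cutoff in (19) therefore cannot simply be removed.

## 4 Conclusions

The hybrid equations for time-dependent modes can be completed to a continuous time stochastic process that contains every term of the quantum evolution. The completion consists of two Poisson jump terms. Trajectories carry no weights, and each may determine its own condensate modes.

At fixed time, the jumps reduce the systematic error from order $N^{-2}$ to $e^{-cN}$. Even a mean number of jumps independent of $N$ gives $\exp(-cN^{2/3})$. For times up to a small constant multiple of $\log N$, the error stays below $C\exp(-c\sqrt N)$. The estimator is bounded, so $C/\varepsilon^2$ independent trajectories give a root mean square sampling error of at most $\varepsilon$, whatever the values of $N$ and $n$.

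For $s=0$ there are no jumps, and (38) holds with $\nu=N$. This bounds the boundary terms of the usual positive P equations, including those started from the canonical distribution on the condensate modes.

The results have definite limits. The generator is exact, but the estimator retains a small bias, unlike the weighted scheme of [15]. The bound is useful only for times of order $\log N$, although stable condensates may allow longer times. Uniformity in $n$ refers to the units defined by (2). For a zero range interaction these units depend on the spatial grid, so its continuum limit is not covered. Initial non-classical correlations are allowed only among the $m$ condensate modes. Losses and time step errors have not been treated.

## 5 Summary of Key Results

### 5.1 Hybrid Approach

The untruncated Ito equation is

$$dz=A\,dt+B\,dW+d\mathcal Z.$$

The drift and diffusion are given by (11) and (12). Jumps of orders $d=3,4$ each occur at rate $\nu$, and are given by (14), (16) and (17). The mode and field forms follow from (22), and self-consistent modes from (23).

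With the estimator (19), the systematic errors are bounded as follows.

| Equation | Error bound |
|---|---|
| Truncated, as in [1] | $Ce^{CT}N^{-2}$, with the power of $N$ attained |
| Untruncated, $\nu=1$ | $C\exp(-cN^{2/3}e^{-CT})$ |
| Untruncated, $\nu=N$ | $C\exp(-cNe^{-CT})$ |

### 5.2 Combined Approach

The positive P equations obey the last bound in the table, with no jumps and with constants independent of $n$. The Wigner equations obey all three bounds with $m=n$, so their constants depend on the total number of modes.

## Appendix A - Derivation of the Generalised Fokker-Planck Equation

A differential operator is determined by its action on $E=e^{\xi\alpha+\beta\xi'}$, where the row $\xi$ and column $\xi'$ are formal variables. For a polynomial $f$,

$$e^{\Delta_S}E=e^{\xi S\xi'}E,\qquad e^{-\Delta_S}(fE)=e^{-\xi S\xi'}E\,(e^{-\Delta_S}f)(\beta-\xi S,\alpha-S\xi').$$

Apply these identities to (9), and write $H_S=e^{-\Delta_S}H$. This gives

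$$E^{-1}L_SE=-i\{H_S(\beta+\xi S',\alpha-S\xi')-H_S(\beta-\xi S,\alpha+S'\xi')\}.$$

Apart from a constant, $H_S$ is obtained from $H$ by the replacement

$$h\to h-\sum_jg_j\{(\mathrm{tr}\,SM_j)M_j+M_jSM_j\}.$$

Now replace $\xi,\xi'$ by $\partial_\alpha,\partial_\beta$. Under the two shifts, $\beta M_j\alpha$ becomes $\beta M_j\alpha+\partial_{b_{j\pm}}-Q_{j\pm}$. The squares of these increments give the last term of (11).

The terms linear in the increments are evaluated using

$$\partial_{b_{j+}}-\partial_{b_{j-}}=\partial_\alpha M_j\alpha-\beta M_j\partial_\beta,\qquad Q_{j+}-Q_{j-}=\partial_\alpha[M_j,S]\partial_\beta.$$

The single particle part is treated in the same way. Together these terms give $\partial_A+i\partial_\alpha[F,S]\partial_\beta$. Adding $\Delta_{\dot S}$ proves (11).

## Appendix B - Derivation of the Confinement Estimate

Put

$$V=\exp\{\lambda(|w|^2-\ell(t)^2/2)\}.$$

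Before $\min(\tau,\sigma,T)$ we have $|w|\le\ell\le\sqrt N$ and $|z|\le10\sqrt N$. There are four contributions to the mean rate of change of $V$, and we bound each after dividing by $V$.

*Drift.* By (3), the cubic map $A_0$ has Lipschitz constant at most $C$ on $|z|\le13\sqrt N$. Also $|A-A_0|\le C/\sqrt N$. The contribution is at most $C\lambda|w|(1+|w|)$.

*Gaussian noise.* The contribution is at most $(\lambda+2\lambda^2|w|^2)\|B\|_2^2$. By (20) and $\lambda\le2$, this is at most $C\lambda(1+|w|^2)$.

*Jumps.* A jump multiplies $V$ by $e^X$, where

$$X=\lambda(2\,\mathrm{Re}\langle w,Z\rangle+|Z|^2).$$

Since $\lambda r_\nu\sqrt N=2$, Eq. (21) gives $|X|\le C$. Hence $e^X-1\le X+CX^2$. Using $\mathbb EZ=0$,

$$\nu\,\mathbb E(e^X-1)\le C\lambda\nu r_\nu^2(1+|w|^2)\le C\lambda(1+|w|^2).$$

*Expansion of the tube.* This contributes $-\lambda\omega\ell^2$.

Since $1+|w|^2\le2\ell^2$, the total is at most $\lambda\ell^2(C-\omega)$. Choose $\omega\ge C$. The stopped process $V$ is then a bounded supermartingale.

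Initially $V\le e^{-\lambda\ell(0)^2/4}$. At the exit time $|w_\tau|\ge\ell(\tau)$, so $V\ge e^{\lambda|w_\tau|^2/2}$. This proves (26).

## Appendix C - Separation of Evolved Coherent States

Type II states may contain superpositions of distant coherent states. We show that their interference terms do not contribute. Write $\hat U=\hat U(T,0)$. The claim is that

$$\langle\gamma'|\hat U^\dagger\hat O\hat U|\gamma\rangle\ \text{is negligible if}\quad|\gamma|,|\gamma'|\le5\sqrt N,\quad|\gamma-\gamma'|\ge R.\tag{40}$$

Let $\gamma_t,\gamma'_t$ be the two mean field solutions, and put $\delta=|\gamma'_T-\gamma_T|$. The Lipschitz bound on $A_0$, applied backwards in time, gives

$$Re^{-CT}\le\delta\le10\sqrt N.$$

With the unit vector $f=(\gamma'_T-\gamma_T)/\delta$, define the quadrature

$$\hat X=f^\dagger(\hat a-\gamma_T)+(\hat a^\dagger-\gamma_T^\dagger)f,$$

and let $X(z)$ be the corresponding linear function of $z$. For bounded $\chi$,

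$$\mathrm{Tr}\{\chi(\hat X)\hat\Lambda(z)\}=(2\pi)^{-1/2}\int\chi(\xi)\,e^{-(\xi-X(z))^2/2}d\xi.$$

This holds at classical points. Both sides are entire, so it holds everywhere.

Let $\chi$ be the indicator of $|\xi|>\delta/2$. If $|z-\Gamma(\gamma_T)|\le\delta/20$, then $|X(z)|\le\delta/10$. The modulus of the trace is then at most

$$2e^{\delta^2/200}e^{-(0.4\delta)^2/2}\le2e^{-\delta^2/15}.$$

Apply (29) to the projector $\chi(\hat X)$, with $\ell(T)=\delta/20$. Condition (25) ensures $\ell(0)\ge1$. It follows that $\psi=\hat U|\gamma\rangle$ has negligible norm in the region $|\hat X|>\delta/2$. Likewise $\psi'=\hat U|\gamma'\rangle$ has negligible norm in the region $|\hat X-2\delta|>\delta/2$.

Next take a smooth function $0\le\varphi\le1$, equal to $1$ for $\xi\le\delta/2$ and to $0$ for $\xi\ge\delta$. Since $\delta\ge1$, its first $q$ derivatives can be bounded by $C$.

The commutator of $f_i^\dagger\hat a$ or $\hat a^\dagger f_i$ with $\varphi(\hat X)$ is $\varphi'(\hat X)$ times a number of modulus at most one. Move $\varphi(\hat X)$ to the left through $\hat O$, and apply (4) to the remaining factors. This shows that $\hat O\varphi(\hat X)\psi$ has norm at most $C$ and is supported in $\hat X\le\delta$. Therefore

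$$|\langle\psi'|\hat O|\psi\rangle|\le\|\hat O^\dagger\psi'\|\,\|(1-\varphi(\hat X))\psi\|+C\|1_{\hat X\le\delta}\,\psi'\|.$$

Both terms are negligible, which proves (40).

## Appendix D - Derivation of the Initial Average

All functions in this appendix are taken at $t=0$.

### D.1 Polynomial Approximation

Fix a centre $\Gamma(\gamma_c)$ with $|\gamma_c|\le5\sqrt N$, and here write $w=z-\Gamma(\gamma_c)$. Let $p$ be the Taylor polynomial of $u$ of degree $J$ at this centre, and put $\tilde p=e^{-\Delta_S}p=\mathcal E_Jp$.

By (30), the Taylor term of degree $k$ is at most $C(|w|/8R)^k$. Together with (32), this gives

$$|u-p|\le C2^{-J}\quad(|w|\le4R),\qquad|\tilde u-\tilde p|\le C2^{-J}\quad(|w|\le3R).\tag{41}$$

In particular $|\tilde p|\le C$ for $|w|\le3R$. For larger $|w|$, the maximum principle on complex lines gives $|\tilde p|\le C(|w|/3R)^J$. Since $J\le R^2/21$, we have $|\tilde p|\le Ce^{|w|^2/100}$ everywhere.

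Also $|\tilde u(z_0)|\le C$ on $\Omega$. Suppose the centre is such that $|w|\le R_0$ implies $\Omega$. Treating $|w|\le R_0$ and $|w|>R_0$ separately, we find

$$|\tilde u(z_0)1_\Omega-\tilde p(z_0)|\le C2^{-J}+Ce^{-R_0^2/20}e^{|w|^2/10}.\tag{42}$$

### D.2 Type I States

Condition on $\gamma$ and take $\gamma_c=\gamma$. Then $|w|^2=2|\eta|^2$, so $\mathbb Ee^{|w|^2/10}\le C$. Thus the complement of $\Omega$ has negligible probability, and (42) has negligible mean.

Averaging over $\eta$ acts on polynomials as $e^{\Delta_S}$. Hence

$$\mathbb E\tilde p(z_0)=p(\Gamma(\gamma))=\langle\gamma|\hat U^\dagger\hat O\hat U|\gamma\rangle.$$

Integration over $\mu$ gives (36).

### D.3 Type II States

Condition on $\zeta$. From (7),

$$\langle x|\hat\rho_\zeta|x\rangle\le\mathrm{Tr}(\hat\rho_\zeta2^{\hat N})\,\langle x|2^{-\hat N}|x\rangle\le e^{N-|x|^2/2}.\tag{43}$$

This and the Gaussian law of $y$ show that the complement of $\Omega$ has negligible probability.

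Put $a(x)=\mathbb E_y[\tilde u(z_0)1_\Omega]$, so that $|a|\le C$. On the Fock space of the condensate modes, define

$$\hat X_1=\langle\zeta|\hat U^\dagger\hat O\hat U|\zeta\rangle,\qquad\hat X_2=\int a(x)\,|x\rangle\langle x|\,\frac{d^{2m}x}{\pi^m}.$$

We must show that $\mathrm{Tr}\,\hat\rho_\zeta(\hat X_1-\hat X_2)$ is negligible. We first compare matrix elements between condensate coherent states with $|\gamma|,|\gamma'|\le3\sqrt N$, using

$$|\langle\gamma'|x\rangle\langle x|\gamma\rangle|=e^{-|x-\gamma|^2/2-|x-\gamma'|^2/2}.\tag{44}$$

*Case $|\gamma-\gamma'|\ge R$.* The element of $\hat X_1$ is negligible by (40). By (44), the element of $\hat X_2$ is at most $Ce^{-|\gamma-\gamma'|^2/4}$, which is also negligible.

*Case $|\gamma-\gamma'|<R$.* Take $\gamma_c=\gamma+\zeta$. Then

$$|w|^2=2|x-\gamma|^2+2|y|^2,$$

and $|w|\le R_0$ implies $\Omega$. The integral of $e^{|w|^2/10}$ against (44) and the law of $y$ is at most $C$. By (42), we may therefore replace $a(x)$ by $\mathbb E_y\tilde p(z_0)$ with negligible error.

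Averaging over $y$ acts on polynomials as $e^{-(1-s)\Delta_\Pi}$. Hence

$$\mathbb E_y\tilde p(z_0)=(e^{-\Delta_\Pi}p)(\Gamma(x+\zeta)).$$

This is the antinormal symbol of the condensate operator whose normal symbol is $p(\Gamma(x+\zeta))$. Up to a negligible error, the element of $\hat X_2$ is therefore

$$\langle\gamma'|\gamma\rangle\,p(z'),\qquad z'=(\gamma+\zeta,(\gamma'+\zeta)^\dagger).$$

The element of $\hat X_1$ is exactly $\langle\gamma'|\gamma\rangle\,u(z')$. Their difference is negligible by (41).

Finally, write

$$\mathrm{Tr}\,\hat\rho_\zeta(\hat X_1-\hat X_2)=\iint\langle\gamma|\hat\rho_\zeta|\gamma'\rangle\langle\gamma'|\hat X_1-\hat X_2|\gamma\rangle\frac{d^{2m}\gamma\,d^{2m}\gamma'}{\pi^{2m}}.$$

The region $|\gamma|,|\gamma'|\le3\sqrt N$ has volume $CN^{2m}$, and the first factor is at most one. Its contribution is therefore negligible.

Elsewhere $|\gamma|^2+|\gamma'|^2\ge9N$. By (43) the first factor is at most $e^{N-(|\gamma|^2+|\gamma'|^2)/4}$. By (4) the second is at most $C(1+|\gamma|^2/N)^{q/2}$. This region contributes at most $Ce^{-N/8}$. Integration over $\mu$ completes the proof of (36).

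## Appendix E - Examples

In all three examples $h=0$.

### E.1 Error of the Truncated Equation

Take $n=m=1$, $s=1/2$ and $\hat H=\hat a^{\dagger2}\hat a^2/2N$. Let $\hat O=\hat a/\sqrt N$, and use the type I state $|\sqrt N\rangle$.

Here $D=0$. With $B=0$, the truncated solution is

$$\alpha_T=\alpha_0e^{-i\theta(|\alpha_0|^2-1)},\qquad\theta=T/N.$$

A Poisson sum and a Gaussian integral give, respectively,

$$\langle\hat O\rangle=\exp\{N(e^{-i\theta}-1)\},\qquad\mathbb EY=\frac{e^{i\theta}}{(1+i\theta/2)^2}\exp\left\{\frac{-iN\theta}{1+i\theta/2}\right\}+O(e^{-cN}).$$

At fixed $T$ we have $|\langle\hat O\rangle|=1+O(1/N)$, and

$$\frac{\mathbb EY}{\langle\hat O\rangle}=1+\frac1{N^2}\left(-\frac{T^2}4+\frac{iT^3}{12}\right)+O(N^{-3}).$$

### E.2 Lower Bound for the Untruncated Equation

Take $n=m=2$, $s<1$ and $\nu=N$. Let $M_1,M_2$ be the Pauli $x$ and $y$ matrices, with $g_1=-g_2=1/2N$. Then

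$$H=(\beta_1^2\alpha_2^2+\beta_2^2\alpha_1^2)/2N.$$

Sample the coherent state $\gamma=(\sqrt N,0)$ as a type II state. With $\hat O=1$, the error equals the probability that $\sigma\le T$.

The drift $A_0$ has solutions

$$\alpha_1=\beta_1=\sqrt{N(1+b^2)},\qquad\alpha_2=\sqrt N\,e^{i\pi/4}b,\qquad\beta_2=\sqrt N\,e^{3i\pi/4}b,$$

where $\dot b=b(1+b^2)$. Choose $z^*$ to be the one with $b(T)=6$, so that

$$\frac{b^2}{1+b^2}=\frac{36}{37}e^{2(t-T)}.$$

Then $|z^*_t|\le|z^*_T|=\sqrt{146N}$. For $T\ge1$ we also have $|z^*_0-\Gamma(\gamma)|\le C\sqrt Ne^{-T}$.

The vector $z_0-\Gamma(\gamma)$ is a non-degenerate Gaussian whose law does not depend on $N$. Hence $|z_0-z^*_0|\le1/2$ with probability at least $c\exp(-CNe^{-2T})$. These constants may depend on $s$.

Take $\ell(T)=\sqrt N$ and $T\le(\log N)/2\omega$. Given such a start, (26) shows that $\tau>\min(T,\sigma)$ with probability at least $1-e^{-1/2}$. On this event $\sigma\le T$, since otherwise $|z_T|>11\sqrt N$. Thus

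$$\mathrm{Err}\ge c\exp(-CNe^{-2T}).$$

### E.3 Averages without Discarding

Take the model and state of E.1 with $s=0$, and discard no trajectories. Ito's formula gives $\alpha\beta=Ne^{\xi_t}$, where

$$\xi=(\sqrt{-i}\,W_1+\sqrt i\,W_2)/\sqrt N$$

is a planar Brownian motion. It also gives

$$\log|\alpha_T|=\tfrac12\log N+\int_0^T\mathrm{Im}\,e^{\xi_t}dt+\frac{W_1(T)}{\sqrt{2N}}.$$

For $a>0$, consider the polygonal path through $0$, $i\pi/2$, $a+i\pi/2$, $a+i\pi/2$ at times $0$, $T/3$, $2T/3$, $T$. By the Cameron-Martin formula, $\xi$ stays within $1/2$ of this path with probability at least $c'e^{-C'a^2}$. The primed constants depend on $N$ and $T$.

On this event $\log|\alpha_T|\ge c'e^a-C'(1+a)$. Letting $a\to\infty$ shows that $\mathbb E|\alpha_T|=\infty$.

## References

[1] B. J. Dalton, *Phase space theory of Bose-Einstein condensates and time-dependent modes*, arXiv:1108.1251.

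[2] M. J. Steel et al., Phys. Rev. A **58**, 4824 (1998).

[3] P. D. Drummond and C. W. Gardiner, J. Phys. A **13**, 2353 (1980).

[4] S. E. Hoffmann, J. F. Corney and P. D. Drummond, *Hybrid phase-space simulation method for interacting Bose fields*, arXiv:0803.1887.

[5] R. F. Pawula, Phys. Rev. **162**, 186 (1967).

[6] L. I. Plimak, M. K. Olsen, M. Fleischhauer and M. J. Collett, Europhys. Lett. **56**, 372 (2001).

[7] P. D. Drummond, J. Phys. A **47**, 335001 (2014).

[8] S. Bonaccorsi and S. Mazzucchi, *High order heat-type equations and random walks on the complex plane*, arXiv:1402.6140.

[9] A. Polkovnikov, Ann. Phys. **325**, 1790 (2010).

[10] G. Orso, J. Zakrzewski and P. Deuar, arXiv:2312.10502, supplementary Section S1.

[11] T. Yoneya, K. Fujimoto and Y. Kawaguchi, arXiv:2608.06056.

[12] A. Gilchrist, C. W. Gardiner and P. D. Drummond, Phys. Rev. A **55**, 3014 (1997).

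[13] R. Schack and A. Schenzle, Phys. Rev. A **44**, 682 (1991).

[14] E. Guardiola-Navarrete, S. Cardenas-Lopez and A. Asenjo-Garcia, *Phase-space methods for many-body quantum optics*, arXiv:2608.00341.

[15] I. Carusotto, Y. Castin and J. Dalibard, arXiv:cond-mat/0003399.

[16] P. Deuar and P. D. Drummond, Phys. Rev. A **66**, 033812 (2002).

[17] L. Boßmann, S. Petrat, P. Pickl and A. Soffer, *Beyond Bogoliubov dynamics*, arXiv:1912.11004.

[18] W. Gaim and C. Lasser, *Corrections to Wigner type phase space methods*, arXiv:1403.2839.

[19] J. Ginibre and G. Velo, Ann. Phys. **128**, 243 (1980).

[20] G. A. Hagedorn and A. Joye, Ann. Henri Poincaré **1**, 837 (2000).

[21] M. G. Ginzburg, S. Rademacher and G. De Palma, *Exponential concentration of fluctuations in mean-field boson dynamics*, arXiv:2602.16658.

[22] T. Kuwahara, New J. Phys. **18**, 053034 (2016).

[23] G. Aarts, E. Seiler and I.-O. Stamatescu, *The complex Langevin method: when can it be trusted?*, arXiv:0912.3360.

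[24] K. E. Cahill and R. J. Glauber, Phys. Rev. **177**, 1882 (1969).

[25] J. F. Corney and P. D. Drummond, Phys. Rev. A **68**, 063822 (2003).
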